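\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\begin{document}
\title{Explicit and uniform bounds for almost-prime values of polynomials at primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $f\in\Z[X]$ be irreducible of degree $k\geq 2$ and satisfy the necessary local conditions. We show that, for infinitely many primes $p$, the value $f(p)$ has at most $k+3$ prime factors if $k\leq 6$, at most $k+4$ if $k\leq 37$, at most $k+5$ if $k\leq 6000$ and at most $k+6$ if $k\leq 10^{10}$. This improves results of Irving and Kao. The theorem is uniform in $f$: the least such prime is bounded by a power of the height of $f$, with an exponent depending only on $k$.
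\end{abstract}

\section{Introduction}

No polynomial in one variable of degree greater than $1$ is known to represent infinitely many primes, but sieve methods produce values with few prime factors. Write $P_r$ for the set of positive integers with at most $r$ prime factors, counted with multiplicity. For an irreducible $f$ of degree $k$ satisfying the appropriate local conditions, Richert \cite{richert} proved that $f(n)\in P_{k+1}$ for infinitely many integers $n$, and that $f(p)\in P_{2k+1}$ for infinitely many primes $p$. For $k=1$, Chen \cite{chen} lowered the second bound to $2$.

Irving \cite{irving} improved Richert's bound for $f(p)$ in every degree $k\geq3$. He showed that $f(p)\in P_r$ for $\gg_{f,r}x/(\log x)^2$ primes $p\leq x$, with $r$ as in Table \ref{smalldeg} for small $k$ and with $r=k+c\log k+O(1)$, $c=3.120\ldots$, for large $k$. Kao \cite{kao} lowered most entries of the table, and reduced $c$ to $1.187\ldots$, by using the Diamond--Halberstam--Richert sieve. The value $r=4$ for quadratics was also obtained by Wu and Xi \cite{wuxi}, and Franze and Kao \cite{franzekao} extended Irving's method to reducible polynomials. In all of these works the polynomial is fixed.

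We strengthen Irving's theorem in three respects: the values of $r$, the dependence on $f$, and the number of primes produced. Define
\begin{equation}\label{rdef}
r(k)=\begin{cases}
4,&k=2,\\
k+3,&3\leq k\leq 6,\\
k+4,&7\leq k\leq 37,\\
k+5,&38\leq k\leq 6000,\\
k+6,&6000<k\leq 10^{10},\\
k+3+\lceil\log\log k\rceil,&k>10^{10}.
\end{cases}
\end{equation}
For a polynomial $f$ put
$$\nu(d)=\#\{a\bmod d:(a,d)=1,\ f(a)\equiv 0\pmod d\}.$$

\begin{thm}\label{mainthm}
For each $k\geq 2$ there is a constant $L=L(k)$ with the following property. Let $f\in\Z[X]$ be irreducible of degree $k$, with positive leading coefficient and with all coefficients at most $H$ in absolute value, where $H\geq2$. Assume that
\begin{equation}\label{localcond}
\nu(p)<p-1\quad\text{for every prime }p.
\end{equation}
\begin{enumerate}
\item[(i)] For all $x\geq H^L$ we have
$$\#\{x<p\leq 2x:f(p)\in P_{r(k)}\}\gg_k\frac{x}{\log x}\prod_{p<x}\left(1-\frac{\nu(p)}{p-1}\right).$$
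In particular $f(p)\in P_{r(k)}$ for some prime $p\leq 2H^L$.
\item[(ii)] For every integer $r\geq r(k)$ and all sufficiently large $x$ we have
$$\#\{x<p\leq 2x:f(p)\in P_r\}\gg_{f,r}\frac{x(\log\log x)^{r-r(k)}}{(\log x)^2}.$$
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{r|rrrrrrrrr}
$k$&2&3&4&5&6&7&8&9&10\\
\hline
Irving \cite{irving}&5&6&8&10&11&12&14&15&16\\
Kao \cite{kao}&4&6&7&9&10&11&12&13&15\\
Theorem \ref{mainthm}&4&6&7&\textbf{8}&\textbf{9}&11&12&13&\textbf{14}
\end{tabular}
\caption{Admissible values of $r$ in small degree}\label{smalldeg}
\end{table}

For example, $p^5-2$ is infinitely often a $P_8$ and $p^6-2$ is infinitely often a $P_9$. In Kao's theorem the excess $r-k$ reaches $5$ at degree $10$. Here it does so at degree $38$, and it remains $5$ up to degree $6000$. We do not reach $r=k+1$, which follows from the Elliott--Halberstam conjecture, and we do not show that the excess is bounded.

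The proof uses Richert's weights, together with Irving's idea for the terms in which $f(p)$ is divisible by a large prime $q$. In those terms the prime argument is replaced by an integer $n$, and both $n$ and $f(n)$ are sifted. Irving and Kao sift the product $nf(n)$ by the primes below a single parameter $z$. Since $n$ stands for a prime, it can be sifted much further than $f(n)$. For quadratics, Wu and Xi treat the two with separate linear sieves. We treat both in one application of the large sieve (Lemma \ref{lem2dim}). For $q=x^s$, $z=x^\alpha$ and $s<1-2\alpha$, the resulting bound exceeds the expected count by a factor of at most $2/(1-s-2\alpha)$. This tends to the Brun--Titchmarsh constant as $\alpha\to0$, whereas the corresponding factor in \cite{irving,kao} is at least $e^{-\gamma}/\alpha$. We can therefore take $z$ much smaller than before.

The uniformity in $f$ comes from arranging the argument so that it needs only an upper bound for the average of $\nu(p)$. An exceptional zero of the relevant Dedekind zeta function then does no harm. Part (ii) uses the familiar device of admitting a fixed number of very small prime factors.

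\section{Notation and Preliminaries}

The letters $p$ and $q$ denote primes, $\gamma$ is Euler's constant, and $t^+=\max(t,0)$. We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$ without and with multiplicity. Fix $k$ and $j=r-r(k)$. We prove the two parts of Theorem \ref{mainthm} together, working in one of the following settings.
\begin{enumerate}
\item[(i)] We have $j=0$, the polynomial may vary with $x$, and $\log x/\log H\to\infty$.
\item[(ii)] We have $j\geq0$, the polynomial is fixed, and $x\to\infty$.
\end{enumerate}
The symbols $o$ and $\sim$ refer to these limits, and inequalities are asserted once $\log x/\log H$ is large enough. Implied constants may depend on $k$ and on the fixed sieve parameters. They may depend on $f$ and $j$ only in setting (ii).

Let $\ca$ be the sequence of values $f(p)$ with $x<p\leq2x$, and let $X=\#\ca\sim x/\log x$. Its elements are positive and at most $x^{k+o(1)}$. Let $\ca_d$ be the subsequence of multiples of $d$, and put
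$$S(\ca_d,P)=\#\{n\in\ca_d:(n,P)=1\}.$$
We also write
$$h(d)=\frac{\nu(d)}{\varphi(d)},\qquad R_d=\#\ca_d-h(d)X,\qquad V(z)=\prod_{p<z}(1-h(p)).$$
The function $h$ is multiplicative. By (\ref{localcond}), $f$ is not the zero polynomial modulo any $p$, so $\nu(p)\leq\min(k,p-2)$. Hence $h(p)\leq\min(k/(p-1),k/(k+1))$, and
\begin{equation}\label{crude}
\prod_{u\leq p<v}(1-h(p))^{-1}\ll_k\left(\frac{\log v}{\log u}\right)^k\qquad(2\leq u<v).
\end{equation}
For large primes the exponent $k$ can be replaced by $1$.

\begin{lem}\label{sumprods}
Fix $0<\epsilon<1$. Uniformly for $x^\epsilon\leq u<v\leq x$ we have
\begin{equation}\label{hsum}
\sum_{u\leq p<v}h(p)\leq\log\frac{\log v}{\log u}+o(1)
\end{equation}
and
\begin{equation}\label{hprod}
\prod_{u\leq p<v}(1-h(p))^{-1}\leq(1+o(1))\frac{\log v}{\log u}.
\end{equation}
If $\Psi$ is a fixed nonnegative continuous function on $[s_1,s_2]\subset(0,1]$, then
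\begin{equation}\label{hint}
\sum_{x^{s_1}\leq q<x^{s_2}}h(q)\Psi\left(\frac{\log q}{\log x}\right)\leq\int_{s_1}^{s_2}\Psi(s)\frac{ds}{s}+o(1).
\end{equation}
\end{lem}

\begin{proof}
Let $K$ be the field generated by a root of $f$, and let $D_K$ be the absolute value of its discriminant. Let $\Delta$ be the absolute value of the product of the leading coefficient and the discriminant of $f$. Both $\log D_K$ and $\log\Delta$ are $O_k(\log H)$. If $p\geq x^\epsilon$ then $p\nmid\Delta$, so by Dedekind's theorem $\nu(p)$ is at most the number of prime ideals of $K$ of norm $p$.

Let $\pi_K(t)$ count the prime ideals of norm at most $t$. We apply the theorem of Thorner and Zaman \cite[Theorem 1.1]{tz} to the trivial extension $K/K$. An exceptional zero contributes a negative term, which we discard. This gives absolute constants $c_1,c_2>0$ such that
$$\pi_K(t)\leq\mathrm{Li}(t)\left(1+O\left(e^{-c_2\log t/\log(D_Kk^k)}+e^{-(c_2\log t/k)^{1/2}}\right)\right)$$
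for $t\geq(D_Kk^k)^{c_1}$. Thus $\pi_K(t)\leq(1+o(1))t/\log t$ uniformly for $t\geq x^\epsilon$. Partial summation gives
$$\sum_{u\leq p<v}\frac{\nu(p)}p\leq\frac{\pi_K(v)}v+\int_u^v\frac{\pi_K(t)}{t^2}\,dt\leq\log\frac{\log v}{\log u}+o(1).$$
Both $h(p)$ and $-\log(1-h(p))$ equal $\nu(p)/p+O(p^{-2})$, so (\ref{hsum}) and (\ref{hprod}) follow. For (\ref{hint}), approximate $\Psi$ from above by step functions.
\end{proof}

\begin{lem}\label{lod}
For fixed $\epsilon,A>0$ we have
$$\sum_{d\leq x^{1/2-\epsilon}}\mu^2(d)3^{\omega(d)}|R_d|\ll_{k,\epsilon,A}\frac{x}{(\log x)^A}.$$
\end{lem}

\begin{proof}
For squarefree $d\leq x$ we have $|R_d|\leq k^{\omega(d)}E_d$, where
$$E_d=\max_{(a,d)=1}\left|\pi(2x;d,a)-\pi(x;d,a)-\frac{X}{\varphi(d)}\right|\ll\frac x{\varphi(d)}.$$
By the Cauchy--Schwarz inequality, the square of the sum is
$$\ll x\sum_{d\leq x}\frac{\mu^2(d)(3k)^{2\omega(d)}}{\varphi(d)}\sum_{d\leq x^{1/2-\epsilon}}E_d
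\ll x(\log x)^{9k^2}\sum_{d\leq x^{1/2-\epsilon}}E_d.$$
The Bombieri--Vinogradov theorem completes the proof.
\end{proof}

Let $\rho$ be Dickman's function, the continuous function with $\rho(u)=1$ on $[0,1]$ and $u\rho'(u)=-\rho(u-1)$ for $u>1$. Put
$$g(t)=\int_0^\infty(t-u)^+\rho(u)\,du.$$
Let $D$ be the sum of the points of a Poisson process on $(0,1)$ with intensity $du/u$. Then $\E D=1$ and
$$\E e^{-sD}=\exp\left(-\int_0^1\frac{1-e^{-su}}u\,du\right).$$
This is the Laplace transform of $e^{-\gamma}\rho$, see \cite[Chapter III.5]{tenenbaum}. So $D$ has density $e^{-\gamma}\rho$, and
\begin{equation}\label{jensen}
g(t)=e^\gamma\,\E(t-D)^+\geq e^\gamma(t-1).
\end{equation}

\begin{lem}\label{dickman}
Let $z=x^\alpha$ with $0<\alpha<1$ fixed. For $p<z$ let $B_p$ be independent random variables, equal to $1$ with probability $h(p)$ and to $0$ otherwise. Put $Z=\sum_{p<z}B_p\log p/\log z$. Then, uniformly for bounded $t\geq0$,
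$$\E(t-Z)^+\geq e^{-\gamma}g(t)-o(1).$$
\end{lem}

\begin{proof}
Fix a large integer $N$. Since $h(p)\leq k/(p-1)$, the primes below $z^{1/N}$ contribute $O(1/N)$ to $\E Z$. For $1\leq i<N$ let $Y_i$ be the sum of $B_p$ over $z^{i/N}\leq p<z^{(i+1)/N}$. Over this range $\sum h(p)^2=o(1)$, so $Y_i$ is within $o(1)$ in total variation of a Poisson variable with the same mean. By (\ref{hsum}) that mean is at most $\log(1+1/i)+o(1)$.

Let $Y_i'$ be the number of points in $[i/N,(i+1)/N)$ of the process defining $D$. These are independent Poisson variables with means $\log(1+1/i)$. We can therefore couple the two families so that, with probability $1-o(1)$, we have $Y_i\leq Y_i'$ for all $i$. On this event the primes $p\geq z^{1/N}$ contribute at most
$$\sum_{i<N}\frac{i+1}NY_i'\leq D+\frac1N\sum_{i<N}Y_i'$$
to $Z$. The last term has mean $(\log N)/N$. The function $u\mapsto(t-u)^+$ is bounded, nonincreasing and $1$-Lipschitz on $[0,\infty)$, so
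$$\E(t-Z)^+\geq\E(t-D)^+-O\left(\frac{\log N}N\right)-o(1).$$
Since $N$ is arbitrary, the lemma follows.
\end{proof}

\section{The Weighted Sieve}

Fix real parameters $m\geq6$ and $1/2<\beta<1$, and set
$$\alpha=\frac1{2m},\qquad\delta=\frac12-\frac2{5m},\qquad z=x^\alpha,\qquad y=x^\beta,\qquad w_q=1-\frac{\log q}{\log y}.$$
Let $\cb$ be the set of products of $j$ distinct primes lying between $(\log x)^{k+3}$ and $\exp(\sqrt{\log x})$. Thus $\cb=\{1\}$ when $j=0$. For $b\in\cb$ let $Q_b$ be the product of the primes $p<z$ with $p\nmid b$. Uniformly in $b$ we have
\begin{equation}\label{bsmall}
b=x^{o(1)},\qquad\varphi(b)\sim b,\qquad\prod_{p\mid Q_b}(1-h(p))\sim V(z).
\end{equation}

All main terms will be multiples of
$$M=XV(z)\sum_{b\in\cb}h(b).$$
In setting (i) we have $M\geq XV(x)$. In setting (ii) the prime ideal theorem gives $\sum_{p\leq t}h(p)=\log\log t+O_f(1)$, whence $M\gg x(\log\log x)^j/(\log x)^2$. Both parts of Theorem \ref{mainthm} will therefore follow if $\gg M$ elements of $\ca$ lie in $P_r$. We note that in both settings, by (\ref{crude}),
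\begin{equation}\label{Mlower}
M\gg x(\log x)^{-k-1}.
\end{equation}

For $\eta>0$ we form Richert's weighted sum
$$W=\sum_{b\in\cb}\left(\eta S(\ca_b,Q_b)-\sum_{z\leq q<y}w_qS(\ca_{bq},Q_b)\right).$$

\begin{lem}\label{lemweighted}
Suppose that $W\gg M$ for some fixed $\eta$ with $0<\eta<r(k)+1-k/\beta$. Then $\gg M$ elements of $\ca$ lie in $P_r$.
\end{lem}

\begin{proof}
An element $n\in\ca$ is counted in $W$ for at most one $b$, since $b$ must be the product of the primes below $z$ which divide $n$. Its weight is then
$$\eta-\sum_{q\mid n,\ z\leq q<y}w_q\leq\eta.$$
Hence $\gg M$ elements are counted with positive weight.

Suppose that one of them is divisible by $q^2$ with $q<y$. Then $q\mid b$ or $q\geq z$. In either setting this forces $q\geq(\log x)^{k+3}$ and $q>\Delta$, with $\Delta$ as in the proof of Lemma \ref{sumprods}. So $f$ has at most $k$ roots modulo $q^2$, and by (\ref{Mlower}) the number of such elements is
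$$\ll\sum_{(\log x)^{k+3}\leq q<y}\left(\frac x{q^2}+1\right)=o(M).$$

For any other $n$ of positive weight, $n/b$ has no prime factor below $z$ and no repeated prime factor below $y$. Since $w_q\leq0$ for $q\geq y$, we get
$$\Omega(n/b)-\frac{\log(n/b)}{\log y}\leq\sum_{q\mid n,\ z\leq q<y}w_q<\eta.$$
Thus $\Omega(n/b)<\eta+k/\beta+o(1)<r(k)+1$, and so $\Omega(n)\leq r(k)+j=r$.
\end{proof}

\section{Sieve Estimates}

Let $F_1$ and $f_1$ be the upper and lower bound functions of the linear sieve, with $F_1(\sigma)=2e^\gamma/\sigma$ for $0<\sigma\leq3$. We first put the linear sieve into a form which is uniform in $f$.

\begin{lem}\label{linear}
Fix $\epsilon>0$. Let $b\in\cb$, and let $d=b$ or $d=bq$ with $z\leq q<y$. Uniformly in $d$ and in $1/2\leq\sigma\leq m$ we have
$$S(\ca_d,Q_b)\leq h(d)XV(z)(F_1(\sigma)+\epsilon)+O_\epsilon\Biggl(\sum_{\substack{l\mid Q_b\\ l\leq z^\sigma x^\epsilon}}|R_{dl}|\Biggr).$$
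For $\sigma\geq2$ the reverse inequality holds with $f_1(\sigma)-\epsilon$ in place of $F_1(\sigma)+\epsilon$.
\end{lem}

\begin{proof}
Suppose first that $\sigma\geq1$. Let $\kappa\in(0,\epsilon)$ be small and fixed. Write $Q_b=Q'Q''$, where $Q'$ contains exactly the prime factors below $x^{\kappa^2}$, and put $V'=\prod_{p\mid Q'}(1-h(p))$. By (\ref{crude}) the fundamental lemma \cite[Chapter 6]{opera} applies with dimension $k$ and level $x^\kappa$. For $l\mid Q''$ it gives
\begin{equation}\label{fund}
S(\ca_{dl},Q')=h(dl)XV'\left(1+O_k(e^{-1/\kappa})\right)+O\Biggl(\sum_{\substack{l'\mid Q'\\ l'\leq x^\kappa}}|R_{dll'}|\Biggr).
\end{equation}

We now sift the elements of $\ca_d$ coprime to $Q'$ by the primes dividing $Q''$. We use the Jurkat--Richert theorem in the form given in \cite[Theorem 9.7]{nathanson}. Its hypothesis is that, for the sifting primes,
$$\prod_{u\leq p<v}(1-h(p))^{-1}\leq(1+\theta)\frac{\log v}{\log u}\qquad(1<u<v)$$
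with $0<\theta<1/200$. It gives the upper bound for $\sigma\geq1$ and the lower bound for $\sigma\geq2$, with the factors $F_1(\sigma)+O(\theta)$ and $f_1(\sigma)-O(\theta)$ respectively. The remainder is
$$\sum_{l\mid Q'',\ l<z^\sigma}\bigl|S(\ca_{dl},Q')-h(l)S(\ca_d,Q')\bigr|.$$

By (\ref{hprod}) we may take $\theta=o(1)$. The same estimate gives $\sum_{l\mid Q''}h(l)\ll\kappa^{-2}$ and $V'\ll\kappa^{-2}V(z)$. The first error term in (\ref{fund}) therefore contributes
$$\ll_k\kappa^{-4}e^{-1/\kappa}h(d)XV(z)$$
in total, which is acceptable when $\kappa$ is small enough. The second error term in (\ref{fund}) produces the stated remainder.

If $1/2\leq\sigma<1$, we sift only by the primes below $z^\sigma$ and run the same argument at level $z^\sigma$. This suffices, because (\ref{hprod}) gives $V(z^\sigma)F_1(1)\leq(1+o(1))V(z)F_1(\sigma)$.
\end{proof}

\begin{lem}\label{lem1dim}
We have
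$$\sum_{b\in\cb}S(\ca_b,Q_b)\geq M(f_1(m)-o(1))$$
and
$$\sum_{b\in\cb}\sum_{z\leq q<x^\delta}w_qS(\ca_{bq},Q_b)\leq M(I_1+o(1)),$$
where
$$I_1=\int_{4/5}^{m-1}\left(\frac1{m-v}-\frac1{2m\beta}\right)F_1(v)\,dv.$$
\end{lem}

\begin{proof}
Let $\epsilon$ be small. For the first sum apply Lemma \ref{linear} with $z^\sigma=x^{1/2-3\epsilon}$. For the second apply it with $z^\sigma=x^{1/2-3\epsilon}/q$. If $q=x^s$, this means that $\sigma=m(1-2s)-6m\epsilon\geq1/2$.

Each modulus $d'=bl$ or $d'=bql$ in the remainders is squarefree, is at most $x^{1/2-\epsilon}$, and occurs at most $3^{\omega(d')}$ times. By Lemma \ref{lod} and (\ref{Mlower}) the remainders total $o(M)$. We sum the main terms over $q$ by (\ref{hint}) and then let $\epsilon\to0$. The coefficient of $M$ in the second sum becomes
$$\int_\alpha^\delta\left(\frac1s-\frac1\beta\right)F_1(m(1-2s))\,ds,$$
which equals $I_1$ on substituting $v=m(1-2s)$.
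\end{proof}

For larger $q$ we sift the argument and the value of the polynomial over different ranges.

\begin{lem}\label{lem2dim}
Uniformly for $b\in\cb$ and primes $q=x^s$ with $\delta\leq s<\beta$, we have
$$S(\ca_{bq},Q_b)\leq h(bq)XV(z)\left(\frac{2me^\gamma}{g(m(1-s))}+o(1)\right).$$
\end{lem}

\begin{proof}
Put $\xi=(x/(bq\log x))^{1/2}$. Since $\delta>1/3$ we have $\xi<q$. The primes $n\in(x,2x]$ for which $f(n)$ is counted lie in $\nu(bq)$ classes modulo $bq$. Fix one class and write $n=a+bqu$, so that $u$ runs over at most $x/(bq)+1$ consecutive integers.

For each $p\leq\xi$, the prime $n$ is nonzero modulo $p$. If $p\mid Q_b$, it also avoids the $\nu(p)$ nonzero roots of $f$. Hence $u$ avoids $\varpi(p)$ classes modulo $p$, where
$$\varpi(p)=\begin{cases}0,&p\mid b,\\ 1+\nu(p),&p\mid Q_b,\\ 1,&p\geq z.\end{cases}$$
By (\ref{localcond}) we have $\varpi(p)<p$. The large sieve \cite[Theorem 7.14]{ik} gives
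\begin{equation}\label{largesieve}
S(\ca_{bq},Q_b)\leq\nu(bq)\,\frac{x/(bq)+1+\xi^2}{G}\leq(1+o(1))\frac{h(bq)x}{G},
\end{equation}
where
$$G=\sum_{d\leq\xi}\mu^2(d)\prod_{p\mid d}\frac{\varpi(p)}{p-\varpi(p)}.$$

Put $h^*(d)=\prod_{p\mid d}h(p)/(1-h(p))$. For $p\mid Q_b$ we have
$$1+\frac{\varpi(p)}{p-\varpi(p)}=\left(1+\frac1{p-1}\right)(1+h^*(p)).$$
It follows that $G$ is the sum of $\mu^2(d_1)h^*(d_2)/\varphi(d_1)$ over all pairs with $(d_1,b)=1$, $d_2\mid Q_b$ and $[d_1,d_2]\leq\xi$. We keep only the pairs with $d_1d_2\leq\xi$ and use the elementary inequality
$$\sum_{d\leq Y,\ (d,b)=1}\frac{\mu^2(d)}{\varphi(d)}\geq\frac{\varphi(b)}b\log Y\qquad(Y\geq1).$$
This gives
$$G\geq\frac{\varphi(b)}b\sum_{d_2\mid Q_b}h^*(d_2)\left(\log\frac\xi{d_2}\right)^+.$$

In the notation of Lemma \ref{dickman}, the random integer $\prod_{p\mid Q_b}p^{B_p}$ is at most $z^Z$. It equals $d_2$ with probability $h^*(d_2)\prod_{p\mid Q_b}(1-h(p))$. By (\ref{bsmall}) we obtain
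$$G\geq(1-o(1))\frac{\log z}{V(z)}\,\E\left(\frac{\log\xi}{\log z}-Z\right)^+.$$
Now $\log\xi/\log z=m(1-s)+o(1)$, and $m(1-s)$ lies in a fixed compact subset of $(0,\infty)$. Lemma \ref{dickman} therefore yields
$$G\geq(1-o(1))\frac{\log z}{V(z)}e^{-\gamma}g(m(1-s)).$$
We insert this in (\ref{largesieve}) and use $x/\log z\sim2mX$.
\end{proof}

Write $\beta=1-\tau/m$. Summing Lemma \ref{lem2dim} by means of (\ref{hint}) and substituting $t=m(1-s)$, we find that
$$\sum_{b\in\cb}\sum_{x^\delta\leq q<y}w_qS(\ca_{bq},Q_b)\leq M(I_2+o(1)),$$
where
$$I_2=\int_\tau^{m/2+2/5}\left(\frac m{m-t}-\frac1\beta\right)\frac{2e^\gamma}{g(t)}\,dt.$$
Together with Lemma \ref{lem1dim} this gives
$$W\geq M(\eta f_1(m)-I_1-I_2-o(1)).$$
By Lemma \ref{lemweighted}, Theorem \ref{mainthm} holds in degree $k$ as soon as there are $m\geq6$ and $0<\tau<m/2$ for which
\begin{equation}\label{rcond}
R(k,m,\tau):=\frac k\beta+\frac{I_1+I_2}{f_1(m)}<r(k)+1.
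\end{equation}

\section{Proof of Theorem \ref{mainthm}}

We bound $I_1$ and $I_2$ by closed expressions, so that no numerical integration is needed.

The function $F_1$ decreases to $1$, the function $f_1$ tends to $1$ exponentially fast, and $(uf_1(u))'=F_1(u-1)$ for $u>2$. Consequently
$$\int_{u-1}^\infty(F_1(v)-1)\,dv=u(1-f_1(u))\qquad(u\geq2).$$
We have $4f_1(4)=2e^\gamma\log3$, and we use the standard value $f_1(6)=0.99989\ldots$, recorded for example in \cite{kao}. These give
\begin{equation}\label{tails}
\int_3^\infty(F_1(v)-1)\,dv<0.0866,\qquad\int_5^\infty(F_1(v)-1)\,dv<0.0007,
\end{equation}
and hence, for $m\geq6$,
\begin{equation}\label{flower}
f_1(m)\geq1-\frac{0.0007}m.
\end{equation}

Put
$$U(v_1,v_2)=\int_{v_1}^{v_2}\left(\frac1{m-v}-\frac1{2m\beta}\right)dv=\log\frac{m-v_1}{m-v_2}-\frac{v_2-v_1}{2m\beta}.$$
The integrand here is positive, increasing and at most $1$ on $[4/5,m-1]$. We evaluate the part of $I_1$ with $v\leq3$ exactly. For $v>3$ we write $F_1=1+(F_1-1)$. On $[3,5]$, Chebyshev's integral inequality and (\ref{tails}) bound the contribution of $F_1-1$ by $0.0433\,U(3,5)$. On $[5,m-1]$ its contribution is at most $0.0007$. Therefore
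\begin{equation}\label{I1bound}
\begin{split}
I_1\leq{}&\frac{2e^\gamma}m\left(\left(1-\frac1{2\beta}\right)\log\frac{15}4+\log\frac{m-4/5}{m-3}\right)\\
&+U(3,m-1)+0.0433\,U(3,5)+0.0007.
\end{split}
\end{equation}

For $I_2$ we need lower bounds for $g$. When $t\leq1$ we have $g(t)=t^2/2$. If $\tau<1$, the range $\tau\leq t\leq1$ thus contributes exactly
\begin{equation}\label{I2small}
4e^\gamma\left(\left(1-\frac1\beta\right)\left(\frac1\tau-1\right)+\frac1m\log\frac{m-\tau}{\tau(m-1)}\right).
\end{equation}
Next, $\rho(u)\geq1-(\log u)^+$, and the right side is nonnegative for $u\leq e$. So for $1\leq\lambda\leq e$ and every $t\geq0$ we have
\begin{align*}
g(t)&\geq\int_0^\lambda(t-u)\left(1-(\log u)^+\right)du\\
&=(2\lambda-1-\lambda\log\lambda)\,t-\left(\frac{3\lambda^2-1}4-\frac{\lambda^2}2\log\lambda\right).
\end{align*}
We take $\lambda=1,\frac32,2,\frac52$ on the first four intervals below and use (\ref{jensen}) on the fifth. This gives $2e^\gamma/g(t)\leq A/(t-c)$ with the following constants, which have been rounded upwards.
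\begin{center}
\begin{tabular}{c|ccccc}
$t$&$[1,1.2]$&$[1.2,1.7]$&$[1.7,2.2]$&$[2.2,2.9]$&$[2.9,\infty)$\\
\hline
$A$&3.5622&2.5594&2.2075&2.0841&2\\
$c$&0.5&0.7051&0.8451&0.9210&1
\end{tabular}
\end{center}
If $[t_1,t_2]$ is the intersection of one of these intervals with $[\tau,m/2+2/5]$, its contribution to $I_2$ is at most
\begin{equation}\label{I2piece}
A\left(\left(\frac m{m-c}-\frac1\beta\right)\log\frac{t_2-c}{t_1-c}+\frac m{m-c}\log\frac{m-t_1}{m-t_2}\right).
\end{equation}

For fixed $m$ and $\tau$, the quantity $R(k,m,\tau)-k$ increases with $k$. It is therefore enough to check (\ref{rcond}) at the right endpoint of each finite range in (\ref{rdef}). Table \ref{choices} lists our parameters and the upper bounds which follow from (\ref{flower})--(\ref{I2piece}).

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|ccc|c|c}
$k$&$m$&$\tau$&$k/\beta-k$&$I_1$&$I_2$&$R-k$&$r(k)+1-k$\\
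\hline
$2$&$6$&$2.2$&1.1579&1.3642&0.3847&2.908&3\\
$6$&$10$&$1.2$&0.8182&1.9161&1.2642&3.999&4\\
$37$&$20$&$0.2$&0.3738&2.5714&2.0485&4.994&5\\
$6000$&$60$&$10^{-3}$&0.1001&3.6195&2.2721&5.992&6\\
$10^{10}$&$160$&$10^{-9}$&0.0626&4.5848&2.3451&6.993&7
\end{tabular}
\caption{Parameters, and upper bounds for the terms in (\ref{rcond})}\label{choices}
\end{table}

The closest case is $k=6$, where $\beta=0.88$, so we record it term by term. The four terms of (\ref{I1bound}) and the four instances of (\ref{I2piece}) give
\begin{align*}
I_1&\leq0.30067+1.60501+0.00965+0.0007=1.91603,\\
I_2&\leq0.05294+0.10504+0.18408+0.92212=1.26418.
\end{align*}
Hence
$$R(6,10,1.2)\leq6.81819+\frac{3.18021}{0.99993}<9.9987.$$
This proves the theorem for $k\leq10^{10}$.

For $k>10^{10}$ we take $m=8\log k>184$ and $\tau=1/k$. Then $k/\beta\leq k+1/(m-1)$. Replacing $1/\beta$ by $1$ in the integrands of $I_1$ and $I_2$ only increases them. The first term of (\ref{I1bound}) is at most $2e^\gamma\log(15/4)/(m-3)$, and $U(3,m-1)\leq\log m-\frac12$. So
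$$I_1\leq\log m-\frac12+\frac{4.8}{m-5}+0.0007.$$
In $I_2$ we use $g(t)=t^2/2$ on $[\tau,1]$, then $g(t)\geq t-\frac12\geq t/2$ on $[1,2]$, and (\ref{jensen}) for $t\geq2$. This yields
\begin{align*}
I_2&\leq\frac{4e^\gamma\log k}{m-1}+\frac{4e^\gamma}{m-2}+\int_2^{m/2+2/5}\frac{2t\,dt}{(m-t)(t-1)}\\
&\leq\frac{e^\gamma m}{2(m-1)}+\frac{4e^\gamma}{m-2}+2\log2+\frac{2\log m}{m-1}.
\end{align*}
In particular $I_1+I_2<m/2$, so by (\ref{flower}) division by $f_1(m)$ adds less than $0.001$. Altogether
$$R(k,m,\tau)\leq k+\log m+2\log2-\frac12+\frac{e^\gamma m}{2(m-1)}+\frac{13+2\log m}{m-5}+0.002.$$
The two fractions involving $m$ are decreasing, and at $m=184$ they are less than $0.896$ and $0.131$. Since $\log8+2\log2-\frac12<2.966$, we conclude that
$$R(k,m,\tau)<k+\log\log k+3.995<r(k)+1.$$
This verifies (\ref{rcond}) in the remaining degrees and completes the proof.

\section{Possible Improvements}

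The natural goal is $r=k+1$, which would match Richert's theorem for integer arguments. Failing that, one would like $r=k+O(1)$. We have proved neither. The difficulty lies in the primes $q=x^s$ with $s$ close to $1$, where the progressions modulo $q$ are too short for either $n$ or $f(n)$ to be sifted far. These primes contribute about $(4e^\gamma/m)\log k$ to $I_2$, while increasing $m$ costs $\log m$ in $I_1$. The last line of (\ref{rdef}) balances these two terms. It is included so that the theorem is explicit in every degree, and we do not claim that its rate of growth is the best that sieve weights can give.

In degrees $2$, $3$, $4$, $7$, $8$ and $9$ our value of $r(k)$ is the same as Kao's. In those degrees the gain lies in the uniformity and in the number of primes. Any extension of the level of distribution used in Lemma \ref{lem2dim}, even on average over $q$, would lower the left side of (\ref{rcond}).

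Finally, we have not estimated $L(k)$. As the proof stands it is ineffective, because it absorbs the constant in the Bombieri--Vinogradov theorem. It would be interesting to know whether the least prime with $f(p)\in P_{r(k)}$ is $O_k(H^{L})$ for an absolute constant $L$. Our argument cannot show this, since Lemma \ref{sumprods} controls only primes beyond a power of $D_K$, and $D_K$ can be as large as about $H^{2k-2}$.

\end{document}
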